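# Vortex states of arbitrary charge in a Bose-Einstein condensate driven by a homogeneous force

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which states of a trapped Bose-Einstein condensate can be approached by means of a spatially homogeneous force. In a harmonic trap such a force is known to move the condensate rigidly. For an isotropic trap of quartic or higher order, in two or three dimensions, we prove that it can steer the Gross-Pitaevskii equation from any stationary state arbitrarily close to any normalized state. The interaction may have any strength and the time may be arbitrarily short. For smooth, rapidly decreasing targets the approximation is uniform and includes any number of derivatives. Vortex states of every charge can therefore be created with any prescribed purity. The mechanism is that the walls of the trap act as astigmatic lenses, whose foci the condensate crosses too quickly to feel the interaction.

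## I. Introduction

Quantized vortices are among the clearest signs of superfluidity in a trapped Bose-Einstein condensate (BEC). They have been produced by coupling internal states, by stirring, by topological phases and by Laguerre-Gaussian beams [1]. These methods need internal levels or a spatially structured field. A simpler tool is a homogeneous force, which is equivalent to a motion of the trap.

Marzlin and Zhang [2] showed that a rotating homogeneous force creates no vortex in a harmonic trap. For a two-dimensional quartic trap they used a two-mode model and a simulation to obtain an almost pure vortex of unit charge at moderate interaction. Numerically optimized displacements of an anharmonic trap were later used by Bücker *et al.* [3] to prepare an excited condensate. Such calculations do not decide whether the purity, the charge, the interaction strength or the speed is limited in principle.

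Rigorous results exist for other control fields. Duca and Nersesyan [4] and Duca and Pozzoli [5] showed that the phase in a nonlinear Schrödinger equation can be controlled in short times. Beauchard and Pozzoli [6,7] obtained short-time control of the whole state for linear equations. Beauchard, Carles and Pozzoli [8] did so for a logarithmic nonlinearity in the $L^2$ norm, which controls neither energy nor circulation. Buffe, Duca and Robert [9] treated polynomial nonlinearities on a torus at low regularity.

The strongest result known to us for the cubic equation in $d\ge2$ dimensions is due to Nersesyan [10]. With $2d+1$ trigonometric potentials on a torus he connects any two *nowhere vanishing* states in high Sobolev norms, even if their windings around the torus differ. He removed the restriction on zeros for $d=1$ [11] and noted that the argument does not extend directly to $d\geq2$, where some zeros survive small perturbations. Vortex cores are zeros of this kind.

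All of Refs. [4–11] employ inhomogeneous forces. With a homogeneous force alone, even the linear equation needs a positive minimal time if the trap is smooth and at most quadratic [12].

Here we prove that in the quartic trap of Ref. [2] the homogeneous force suffices. The initial and final states may both contain vortices, and none of the four limitations named above exists. The price is a large force, which we do not try to minimize.

Section II defines the model and states the result, and Sec. III recalls the obstruction in a harmonic trap. In Sec. IV we show that the interaction drops out of certain short pulses. These are combined into lenses and phase plates in Sec. V. Section VI completes the proof and applies it to vortex states. Section VII compares the scheme with resonant driving.

## II. Gross-Pitaevskii equation for a BEC driven by a homogeneous force

We set $\hbar$ and the atomic mass to one and write $p=-i\nabla$. The normalized wavefunction on $\mathbb R^d$, $d=2$ or $3$, obeys

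$$
i\dot\psi=\big(H-F(t)\cdot x+g|\psi|^2\big)\psi ,\qquad H=\tfrac12p^2+V(x). \tag{1}
$$

The real constant $g$ includes the atom number, and $F(t)$ is piecewise constant. The trap is static and has the form

$$
V(x)=\kappa|x|^{2n}+V_1(x),\qquad \kappa>0,\quad n=2,3,\dots, \tag{2}
$$

where $V_1$ is any real polynomial of degree less than $2n$. The model of Ref. [2] is the case $d=n=2$, $V_1=0$, with

$$
F(t)=F_0\,\big(-\sin\phi(t),\ \cos\phi(t)\big). \tag{3}
$$

Let $\|\cdot\|$ be the $L^2$ norm and $\|\cdot\|_\infty$ the supremum norm. Choose $c$ with $V+c\ge1$, put $\Lambda=H+c$, and let $X_k$ be the domain of $\Lambda^k$ with norm $\|f\|_k=\|\Lambda^kf\|$. The elliptic estimates for anharmonic oscillators [13] give, for integer and half-integer $k\ge0$, the equivalences

$$
\|f\|_k\simeq\|f\|_{H^{2k}}+\big\||x|^{2nk}f\big\|\simeq\sum_{|\alpha|+n|\beta|\le2nk}\|x^\alpha p^\beta f\| . \tag{4}
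$$

Together these norms define the topology of the Schwartz space $\mathcal S$. From now on $k\geq1$ is an integer. By Eq. (4) and the Sobolev, Moser and Cauchy-Schwarz inequalities, $X_k$ is an algebra and

$$
\|f\|_\infty\le C\|f\|_1,\qquad \big\||f|^2f\big\|_k\le C\|f\|_\infty^2\|f\|_k,\qquad \|f\|_k^2\le\|f\|\,\|f\|_{2k}. \tag{5}
$$

Let $\mathcal E$ be the set of $f\in\mathcal S$ for which $e^{\delta|x_j|}f$ and $e^{\delta|p_j|}f$ lie in $L^2$ for some $\delta>0$ and all $j$.

**Main result.** *Let $V$ have the form (2), let $g$ be real, and let $f\in\mathcal E$ and $h\in\mathcal S$ be normalized. For every $k$ and every $\epsilon>0$ there is a piecewise constant force of duration $T<\epsilon$ such that the solution of Eq. (1) with $\psi(0)=f$ exists on $[0,T]$ and*

$$
\|\psi(T)-h\|_k<\epsilon . \tag{6}
$$

*The force can be chosen with constant modulus, as in Eq. (3). Every stationary state of finite energy belongs to $\mathcal E$. For arbitrary normalized $f\in\mathcal S$, Eq. (6) holds in the $L^2$ norm.*

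Since $\mathcal S$ is dense in $X_k$, the target may also be any normalized element of $X_k$.

The proof needs some facts about Eq. (1). For constant $F$ the potential $V-F\cdot x$ is again of the form (2), so the linear evolution is a strongly continuous group on each $X_k$. The usual contraction argument then gives unique local solutions, which depend continuously on the initial state in $X_k$. By Eq. (5), a solution starting in $\mathcal S$ stays there and continues as long as $\int\|\psi\|_\infty^2dt$ is finite.

Since $[\Lambda,x_j]=-ip_j$, Eq. (4) gives $\|[\Lambda^k,x_j]\psi\|\le C\|\psi\|_{k-1/2}\le C\|\psi\|_k^{1-1/(2k)}$ for normalized $\psi$. Hence $y=\|\psi\|_k^{1/(2k)}$ satisfies $\dot y\le C|F|+C\|\psi\|_\infty^2\,y$, and

$$
\|\psi(t)\|_k\le C\Big[\|\psi(0)\|_k+\Big(\int_0^t|F|\Big)^{2k}\Big]\exp\Big(C\int_0^t\|\psi\|_\infty^2\Big). \tag{7}
$$

It is essential that the force enters only polynomially.

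Now let $\chi(t)\in\mathcal S$, $0\le t\le T\le1$, solve Eq. (1) up to a residual $r(t)$, with $\chi(0)=\psi(0)$ and $\int_0^T\|\chi\|_\infty^2\le I$. Put

$$
\eta=\int_0^T\|r\|\,dt,\qquad Z_k=\sup_t\|\chi\|_k+\Big(\int_0^T|F|\Big)^{2k}.
$$

As long as $\int_0^t\|\psi\|_\infty^2\le2I+1$, Gronwall's inequality gives $\|\psi-\chi\|\le C\eta$, and Eq. (7) gives $\|\psi\|_{2k}\le CZ_{2k}$. Therefore

$$
\|\psi(t)-\chi(t)\|_k^2\le C\,\eta\,Z_{2k}, \tag{8}
$$

with $C$ depending only on $k,I,V,g$. The case $k=1$ implies $\int_0^t\|\psi\|_\infty^2\le2I+C\eta Z_2$. If $\eta Z_2$ is small enough, the bound $2I+1$ is thus never reached. Then $\psi$ exists on all of $[0,T]$ and satisfies Eq. (8) there.

## III. Harmonically trapped condensate: absence of vortices

For $V=\frac12x\cdot\Omega^2x$, let $\psi_0$ be the solution without force, and let $\ddot a+\Omega^2a=F$ with $a(0)=\dot a(0)=0$. Substitution shows that the driven solution is

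$$
\psi(x,t)=e^{i\dot a\cdot x+is(t)}\,\psi_0(x-a(t),t) \tag{9}
$$

with a real function $s(t)$. This is the known decoupling of the center of mass [2,14]. The ground state has no zeros, so no force can give it a vortex.

A confining, rotationally symmetric polynomial in the plane is either harmonic or of the form (2). Within this class our condition on the trap is therefore necessary as well as sufficient.

A displaced harmonic trap always has the same curvature. The curvature of the potential (2) grows without bound with the displacement, and it differs between the radial and tangential directions. We will use both properties.

## IV. Suppression of the interaction during short pulses

Write $f\to h$ if Eq. (6) can be met for every $k$ and $\epsilon$. For fixed $f$ the set of such $h$ is closed in $\mathcal S$. The relation is also transitive. To see this, fix the force for the second step first. By continuity it works on a neighborhood of the intermediate state, and the first step can be made to land there.

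Following Ref. [6], we call a unitary operator $U$ preserving $\mathcal S$ *realizable* if $f\to Uf$ for every normalized $f\in\mathcal S$. Products of realizable operators are realizable, and so are their pointwise limits on $\mathcal S$.

Consider a constant force $F$ acting for a short time $T$. We compare the solution with a unitary evolution $M(t)$, $0\le t\le T$, that acts smoothly on $\mathcal S$. Both $F$ and $M$ depend on $T$. Define $R(t)$ by $(H-F\cdot x)M-i\dot M=MR$. Suppose that there is a function $\theta(t)\ge1$, and for each $k$ there are $C$ and $l$ independent of $t$ and $T$, such that

$$
\begin{gathered}
|F|\le CT^{-l},\qquad \|M^{\pm1}u\|_k\le CT^{-l}\|u\|_l,\qquad \|Ru\|_k\le C\|u\|_l,\\
\|Mu\|_\infty^2\le C\theta\|u\|_l^2,\qquad \int_0^T\theta\,dt\le C\sqrt T,\\
\big\|M^{-1}\big(Mu\,\overline{Mv}\,Mw\big)\big\|_k\le C\theta\,\|u\|_l\|v\|_l\|w\|_l .
\end{gathered} \tag{10}
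$$

We claim that the solution with $\psi(0)=M(0)f$ then exists on $[0,T]$ for small $T$, and that

$$
\lim_{T\to0}M(T)^{-1}\psi(T)=f\quad\text{in }\mathcal S. \tag{11}
$$

The function $u=M^{-1}\psi$ obeys $i\dot u=\mathcal N(t,u):=Ru+gM^{-1}(|Mu|^2Mu)$. Define

$$
u_0=f,\qquad u_{j+1}(t)=f-i\int_0^t\mathcal N(s,u_j(s))\,ds .
$$

On bounded subsets of $\mathcal S$, Eq. (10) gives $\|\mathcal N(t,u)-\mathcal N(t,v)\|_k\le C\theta\|u-v\|_l$. Induction on $j$, for all $k$ at once, yields

$$
\sup_t\|u_{j+1}-u_j\|_k\le C_{jk}T^{(j+1)/2}.
$$

The iteration need not converge, and we use only one iterate. The function $\chi=Mu_j$ has residual $M[\mathcal N(t,u_{j-1})-\mathcal N(t,u_j)]$, so $\eta\le C_jT^{(j+1)/2}$. For small $T$ we can take $I=1$. Moreover $Z_k\le C_{jk}T^{-a_k}$, with exponents $a_k$ that do not depend on $j$.

For large $j$, Eq. (8) therefore applies and makes $\|\psi-Mu_j\|_l$ smaller than any prescribed power of $T$. This absorbs the factor $T^{-l}$ in the bound on $M^{-1}$. Since $u_j(T)$ tends to $f$ as $T\to0$, Eq. (11) follows.

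We will use this in the following form. *If $M(0)$ and $A_T$ are realizable, and $A_TM(T)$ tends to $U$ pointwise on $\mathcal S$ along a sequence $T\to0$, then $U$ is realizable.* Indeed, the operators $A_TM(T)$ are equicontinuous by the Banach-Steinhaus theorem, so $A_T\psi(T)$ tends to $Uf$. The three stages are joined as in the proof of transitivity.

Two choices of $M$ will be needed. We write

$$
(\tau_af)(x)=f(x-a),\qquad (D_Sf)(x)=|\det S|^{-1/2}f(S^{-1}x),\qquad L_Q=e^{-ix\cdot Qx/2}
$$

for translations, dilations and lenses.

*Trap pulse:* Let $M(t)=e^{-it(V-F\cdot x)}B$ with $B=\tau_aD_\lambda$ and a number $\lambda\ge1$. Assume that $|F|$, $|a|$ and $\lambda$ grow at most like powers of $1/T$. Then $M(t)=Be^{-i(t/T)\Phi_T}$, where

$$
\Phi_T(x)=T\big[V(a+\lambda x)-F\cdot(a+\lambda x)\big]. \tag{12}
$$

We find $R=(p-(t/T)\nabla\Phi_T)^2/(2\lambda^2)$, and the trilinear expression in Eq. (10) equals $\lambda^{-d}u\bar vw$. If the coefficients of $\nabla\Phi_T$ stay bounded, Eq. (10) holds with $\theta=1$. The net operation is $B^{-1}M(T)=e^{-i\Phi_T}$.

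*Flight:* Let $F=0$ and $M(t)=e^{-itp^2/2}B$. Here conjugation by $B$ is a real affine map of $(x,p)$ whose coefficients grow at most like powers of $1/T$. The trap stays on and appears in $R=V(M^{-1}xM)$. The first line of Eq. (10) holds if $M^{-1}xM$ has bounded coefficients.

Suppose that for each $j$ and $t$ one of the operators $Mx_jM^{-1}$, $Mp_jM^{-1}$ has the form $J_j=\beta_jp_j+\alpha_jx_j+c_j$ with $\beta_j\neq0$. A quadratic phase factor transforms all $J_j$ into $\beta_jp_j$ and leaves $\|Mu\|_\infty$ unchanged. The Cauchy-Schwarz inequality in momentum space, with $\int dp/(1+\beta^2p^2)=\pi/|\beta|$, then gives

$$
\|Mu\|_\infty^2\le C\prod_j|\beta_j|^{-1}\,\Big\|\prod_j(1+iJ_j)Mu\Big\|^2\le C\prod_j|\beta_j|^{-1}\,\|u\|_l^2 .
$$

Every real affine combination $J$ of $x$ and $p$ obeys the Leibniz rule

$$
J(u\bar vw)=(Ju)\bar vw-u\,\overline{Jv}\,w+u\bar v\,(Jw).
$$

Apply it repeatedly with $J=Mx_jM^{-1}$ and $J=Mp_jM^{-1}$, and estimate two factors of each term in the supremum norm. This proves the last line of Eq. (10) with

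$$
\theta=1+\prod_j|\beta_j|^{-1}. \tag{13}
$$

For each flight it remains to check $M^{-1}xM$ and the integral of $\theta$.

## V. Anharmonically trapped condensate: lenses and phase plates

The form (2) is preserved by rotations, so the coordinates below may refer to any orthonormal frame.

*Kicks and translations:* A trap pulse with $B=1$ and $F=v/T$ has $\Phi_T=TV-v\cdot x$. Hence $e^{iv\cdot x}$ is realizable.

Next take a flight with $B=e^{ia\cdot x/T}$. Here $M^{-1}xM=x+tp+ta/T$ and $MpM^{-1}=p-a/T$, so $\theta=2$. We have

$$
B^{-1}M(T)=e^{-i|a|^2/(2T)}\,\tau_a\,e^{-iTp^2/2},
$$

which tends to $\tau_a$ along $T=|a|^2/(4\pi N)$, $N=1,2,\dots$. Thus translations are realizable. So are all constant phases, because $\tau_{-a}e^{iv\cdot x}\tau_ae^{-iv\cdot x}=e^{iv\cdot a}$. We omit constant phases from now on.

*Converging lenses:* Move the condensate up the wall of the trap and hold it there. This is a trap pulse with $\lambda=1$, $a=bT^{-1/(2n-2)}$ and $F=\nabla V(a)$. The linear term of $\Phi_T$ vanishes, and its terms of degree $j\ge2$ are $O(|a|^{2-j})$. In the limit only the Hessian of $\kappa|x|^{2n}$ at $b$ remains. Hence $L_Q$ is realizable for

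$$
Q=s\,[1+(2n-2)ee^T],\qquad s=2n\kappa|b|^{2n-2},\quad e=b/|b|,
$$

and for sums of such matrices.

A symmetric $Q$ with eigenvalues $q_j$ and orthonormal eigenvectors $e_j$ equals $\sum_js_j[1+(2n-2)e_je_j^T]$, where

$$
(2n-2)s_j=q_j-\frac{\operatorname{tr}Q}{d+2n-2}.
$$

If

$$
0<q_{\max}\le2q_{\min}, \tag{14}
$$

then $\operatorname{tr}Q\le(2d-1)q_{\min}\le(d+2n-2)q_{\min}$, so all $s_j\ge0$. Every lens obeying Eq. (14) is therefore realizable.

*Astigmatic telescope:* With lenses of both signs one could dilate the state without focusing it, as in Ref. [6]. The trap supplies only converging lenses, so the condensate has to pass through a focus. A line focus is less singular for the nonlinear equation than a point focus [15]. We therefore focus different directions at different times.

Let $Q$ have *distinct* eigenvalues $q_j\in[1.9,2.1]$ and take a flight with $B=L_{Q/T}$. The operator $M^{-1}xM=(1-tQ/T)x+tp$ has bounded coefficients. In the principal axes of $Q$,

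$$
Mx_jM^{-1}=x_j-tp_j,\qquad Mp_jM^{-1}=(1-q_jt/T)\,p_j+(q_j/T)\,x_j .
$$

We can thus take $|\beta_j|=\max(t,|1-q_jt/T|)$, which is at least a constant times $T+|1-q_jt/T|$. The focal times $T/q_j$ are distinct, so at most one factor in Eq. (13) is large at any moment. Therefore

$$
\int_0^T\theta\,dt\le CT\ln(1/T), \tag{15}
$$

and Eq. (10) holds. For equal $q_j$ the integral would be of order $T^{2-d}$ and the argument would fail.

A comparison of the actions on $x$ and $p$ shows that, up to a constant phase,

$$
M(T)=L_{-Q(Q-1)^{-1}/T}\;D_{1-Q}\;e^{-iTp\cdot(1-Q)^{-1}p/2}.
$$

For any real symmetric $K$, choose $A_T=L_{K+Q(Q-1)^{-1}/T}$. The eigenvalues of $Q(Q-1)^{-1}$ lie in $[1.9,2.2]$, so this lens satisfies Eq. (14) for small $T$. The limit of $A_TM(T)$ is $L_KD_{1-Q}$, which is thus realizable. A further limit removes the condition that the $q_j$ be distinct.

The choice $Q=2$ gives $D_{-1}$ and $L_KD_{-1}$, and hence *every* lens $L_K$. We also obtain $D_{-1}D_{1-Q}=D_S$ for all symmetric $S$ with spectrum in $[0.9,1.1]$. Powers of these give $D_S$ for every positive definite $S$.

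*Fourier transform:* Compression speeds up the free evolution [6]. To keep the interaction small we compress in one direction only. Take a flight with $B=D_S$ and $S=\operatorname{diag}(\sqrt T,1,\dots,1)$. Then $M^{-1}xM=Sx+tS^{-1}p$ has bounded coefficients, and $MpM^{-1}=Sp$ gives $\theta=1+T^{-1/2}$. So Eq. (10) holds, and $B^{-1}M(T)$ tends to $e^{-ip_1^2/2}$.

Up to a phase, $e^{-ix_1^2/2}e^{-ip_1^2/2}e^{-ix_1^2/2}$ is the Fourier transform $\mathcal F_1$ in $x_1$, for which $\mathcal F_1^{-1}x_1\mathcal F_1=p_1$. All $\mathcal F_j$ and their inverses $\mathcal F_j^3$ are therefore realizable.

*Phase plates:* A trap pulse with $a=F=0$ and $\lambda=T^{-1/(2n)}$ realizes $e^{-i\kappa|x|^{2n}}$. Conjugation by $D_S$ gives $e^{-i\kappa|Sx|^{2n}}$. Letting all but one eigenvalue of $S$ tend to zero, we obtain $e^{-isx_1^{2n}}$ for every $s>0$.

A translation turns the exponent into $s(x_1+a)^{2n}$. Remove its terms of degree at most two with lenses and kicks, put $s=\sigma|a|^{3-2n}$ with $\sigma>0$, and let $a\to\pm\infty$. What remains is $\pm\binom{2n}{3}\sigma x_1^3$. Hence $e^{isx_1^3}$ is realizable for all real $s$.

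The powers $(e\cdot x)^N$ span the homogeneous polynomials of degree $N$. Thus $e^{iP(x)}$ is realizable for every real polynomial $P$ of degree at most three. Higher degrees follow from an exact decomposition of the kind used for continuous-variable gates [16]. Suppose all degrees up to $N\ge3$ are available. Then $G=\mathcal F_2^{-1}e^{ix_1^{N-1}x_2}\mathcal F_2=e^{ix_1^{N-1}p_2}$ and its inverse are realizable. Since $Gx_2G^{-1}=x_2+x_1^{N-1}$,

$$
G\,e^{isx_1^2x_2}\,G^{-1}\,e^{-isx_1^2x_2}=e^{isx_1^{N+1}} .
$$

We conclude that *for every $g$, all elements of the group $\mathcal G$ generated by the $\mathcal F_j$ and the polynomial phases $e^{iP(x)}$ are realizable.*

## VI. Creation of a vortex state in an interacting Bose gas

The universality of Gaussian operations together with one nonlinear gate goes back to Lloyd and Braunstein [17]. We need a version in the topology of $\mathcal S$, which we now derive. Fix a normalized $f\in\mathcal E$ and let $\mathcal O$ be the closure of $\mathcal Gf$ in $\mathcal S$. By Sec. V, $f\to h$ for all $h\in\mathcal O$. Since the elements of $\mathcal G$ are continuous, $\mathcal O$ contains the closed orbit of each of its points.

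*Phase gratings:* Let $\ell=\xi\cdot x+\zeta\cdot p$ with real $\xi,\zeta$. We first show that

$$
e^{is\cos(\ell+c)}f\in\mathcal O\cap\mathcal E\qquad\text{for all real }s,c. \tag{16}
$$

The characteristic function of $\ell$,

$$
\langle f,e^{it\ell}f\rangle=e^{it^2\xi\cdot\zeta/2}\,\langle e^{-i\bar t\xi\cdot x}f,\,e^{it\zeta\cdot p}f\rangle ,
$$

extends analytically to complex $t$ near zero. The distribution of $\ell$ therefore has an exponential moment: $e^{\delta|\ell|}f\in L^2$ for some $\delta>0$.

If $\zeta\ne0$, choose a symmetric $K$ with $K\zeta=\xi$. Then $\ell=L_K(\zeta\cdot p)L_K^{-1}$. In all cases there is thus a $U\in\mathcal G$ such that $y=U\ell U^{-1}$ is a linear function of $x$ alone. The state $v=Uf$ lies in $\mathcal S$, and $e^{\delta|y|}v\in L^2$. Split $v=\sum_Nv_N$ by a smooth partition of unity made of integer translates in $y$, with $v_N$ supported in $|y-N|\le1$. The last inequality in Eq. (5) gives $\|v_N\|_k\le Ce^{-\delta|N|/2}$.

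By Bernstein's theorem [18], every bounded continuous function is a limit of polynomials in the norm $\sup_ye^{-\gamma|y|}|\cdot|$, for any $\gamma>0$. Apply this to the derivative of order $2k$ of $s\cos(y+c)$ and integrate $2k$ times. Integration from zero is bounded in this norm. We obtain real polynomials $P_\nu$ that converge to $s\cos(y+c)$ in this norm, together with their first $2k$ derivatives.

The derivatives of $e^{iP_\nu}-e^{is\cos(y+c)}$ up to order $2k$ are then bounded by $\epsilon_\nu e^{(2k+1)\gamma|y|}$, with $\epsilon_\nu\to0$. Choose $(2k+1)\gamma<\delta/2$ and sum over $N$. It follows that $U^{-1}e^{iP_\nu(y)}Uf$ tends to $e^{is\cos(\ell+c)}f$ in $X_k$. As $k$ is arbitrary, the limit lies in $\mathcal O$.

To see that it lies in $\mathcal E$, use the Bessel expansion

$$
e^{is\cos(\ell+c)}=\sum_Ni^NJ_N(s)\,e^{iN(\ell+c)},\qquad |J_N(s)|\le\frac{|s/2|^{|N|}}{|N|!}.
$$

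The operator $e^{iN\ell}$ shifts $x$ and $p$ by $O(|N|)$. It enlarges the weighted norms defining $\mathcal E$ by at most $e^{C|N|}$, so the series converges in these norms. This proves Eq. (16). By iteration, every finite product of gratings maps $f$ into $\mathcal O$.

*Arbitrary final states:* By Eq. (4), $e^{i\ell}$ is bounded on $X_k$, with a norm growing polynomially in $(\xi,\zeta)$. It is also strongly continuous in $(\xi,\zeta)$. The Lie product formula for bounded operators on $X_k$ now shows that $e^{iY}f\in\mathcal O$ for every finite real sum

$$
Y=\sum_js_j\cos(\ell_j+c_j). \tag{17}
$$

The projector onto a normalized $w\in\mathcal S$ has the Weyl expansion [19]

$$
\Pi=(2\pi)^{-d}\int\langle w,e^{-i\ell}w\rangle\,e^{i\ell}\,d\xi\,d\zeta .
$$

The coefficient is a Schwartz function, and it turns into its complex conjugate under $\ell\mapsto-\ell$. Symmetric Riemann sums $Y_\nu$ therefore have the form (17). They are uniformly bounded on each $X_k$ and converge strongly to $\Pi$. By the exponential series, $e^{i\pi Y_\nu}f$ tends to

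$$
e^{i\pi\Pi}f=f-2\langle w,f\rangle w\in\mathcal O .
$$

Let $h\in\mathcal S$ be normalized. Since $\mathcal G$ contains the constant phases, we may assume that $\langle h,f\rangle$ is real and $h\ne f$. With $w=(f-h)/\|f-h\|$, the last expression equals $h$. This proves Eq. (6).

For a general normalized $f\in\mathcal S$, choose a normalized $f'\in\mathcal E$ close to $f$ in $L^2$, for instance a finite Hermite sum. Then choose $U\in\mathcal G$ with $Uf'$ close to $h$. As $U$ is unitary and realizable, the $L^2$ statement follows.

*Stationary states:* Let $Hf+g|f|^2f=\mu f$ with $f\in X_{1/2}$. Since $H^1\subset L^6$, the equation gives $f\in X_1$. The algebra property then gives $f\in\mathcal S$. As an eigenfunction in the confining potential $V+g|f|^2$, the state decays exponentially in $x$ [20].

For the decay in momentum, let $b_N=\|\partial_j^Nf\|_1/N!$ and differentiate $\Lambda f=(\mu+c)f-g|f|^2f$ $N$ times. We use $\|\partial_ju\|\le C\|u\|_1$, $\|(\partial_j^iV)u\|\le C\|u\|_1$, and the algebra property of $X_1$. For $N\ge1$ they give

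$$
b_N\le\frac CN\Big(b_{N-1}+\sum_{i_1+i_2+i_3=N-1}b_{i_1}b_{i_2}b_{i_3}\Big)+C\sum_{i=1}^{\min(N,2n)}b_{N-i}.
$$

For $0<\rho\le1$ the sums $\Sigma_N=\sum_{i\le N}b_i\rho^i$ thus obey $\Sigma_N\le b_0+C\rho(\Sigma_{N-1}+\Sigma_{N-1}^3)$. If $\rho$ is small, induction gives $\Sigma_N\le2b_0$ for all $N$. Hence $e^{\rho|p_j|}f\in L^2$, and $f\in\mathcal E$.

*Force of constant modulus:* Let $F$ and $\psi$ satisfy Eq. (6) with $T\le1$, and fix $F_0\ge\max|F|$. Each value of $F$ is the mean of two vectors of length $F_0$. Alternating ever faster between them gives forces $F_\nu$ for which $v_\nu(t)=\int_0^t(F_\nu-F)$ tends uniformly to zero.

The function $\chi=e^{iv_\nu\cdot x}\psi$ solves Eq. (1) with force $F_\nu$, up to the residual $(\frac12|v_\nu|^2-v_\nu\cdot p)\chi$. Thus $\eta\to0$, while $I$ and $Z_k$ stay bounded. By Eq. (8), $F_\nu$ also achieves Eq. (6) for large $\nu$. This completes the proof of the main result.

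*Vortex states:* Let the trap be axially symmetric and let $g\ge0$ be arbitrary. Take for $f$ the ground state. Take for $h=h_me^{im\varphi}$ the lowest stationary state of charge $m$, where $\varphi$ is the azimuthal angle and $h_m$ is axially symmetric and positive off the axis. By Eqs. (4) and (5), already $k=1$ gives

$$
\|\psi(T)-h\|+\|\psi(T)-h\|_\infty+\|(-i\partial_\varphi-m)\psi(T)\|\le C\epsilon ,
$$

and the energy differs from that of $h$ by $O(\epsilon)$.

On any given circle around the axis, the circulation is *exactly* $2\pi m$ once $\epsilon$ is small. The final state therefore contains a true phase singularity. By continuous dependence, a small enough $\epsilon$ also keeps it near the vortex state for any prescribed time after the force is switched off. Since $f$ may itself be a vortex state, the force can equally well remove a vortex or change its charge.

## VII. Conclusion

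In the traps (2), a homogeneous force can take a condensate from any stationary state arbitrarily close to any normalized state, in an arbitrarily short time and for every interaction strength. In particular, the potential and force of Ref. [2] can create vortex states of every charge with any purity. It suffices to choose the laser intensity high enough and to switch the phase $\phi(t)$.

The resonant scheme of Ref. [2] uses the anharmonicity to isolate one transition. It needs a weak force and must compensate for the mean-field shift. The present scheme uses the anharmonicity far from the trap center to form lenses. It needs no compensation, because the time integral of the peak density tends to zero in each elementary step, even across a focus.

The result concerns the Gross-Pitaevskii equation and is not an optimized experimental proposal. Large forces are unavoidable in short times. For $V\ge0$ and $g\geq0$ the energy obeys $\dot E=F\cdot\langle p\rangle\le|F|\sqrt{2E}$, so $\int|F|\,dt\ge\sqrt{2E(T)}-\sqrt{2E(0)}$. Our nested limits give no useful upper bound on the force. In a real gas, the trap depth and the validity of mean-field theory will restrict the displacements and compressions.

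Three questions remain open here: the optimal force for a given purity, three-dimensional traps that are harmonic along one axis, and Eq. (6) for initial states outside $\mathcal E$.
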